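\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\unif}{\mathrm{unif}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title[Iterated differentiations and roots on concentric circles]{Iterated differentiations of polynomials with roots on concentric circles: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sample a rotationally invariant probability measure on the complex plane by placing $m$ equally spaced points on each of $n$ concentric circles, and differentiate $\lfloor nmt\rfloor$ times the polynomial having these points as roots. Galligo, Najnudel and Vu \cite{GNV} proved that, when $m/(n\log n)\to\infty$, the roots of this derivative have the limiting distribution predicted by O'Rourke and Steinerberger and by Hoskins and Kabluchko. The simplest earlier proof we know, due to Hall and Perales \cite{HP}, assumes $m/\log n\to\infty$. We give a proof of the convergence in about one page, which needs neither interlacing nor any estimate on an individual root. It shows, by Jensen's formula, that the radial logarithmic potential of the roots is always within $(\log 2)/m$ of that of the predicted configuration. The only growth condition required is then $m\to\infty$, and it cannot be removed.
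\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $\mu_0$ be a probability measure on $\CC$, and let $P_N$ be monic polynomials of degree $N$ whose empirical root measures converge to $\mu_0$. Throughout, roots are counted with multiplicity and convergence of measures is weak convergence. If the roots are an i.i.d.\ sample of $\mu_0$, one differentiation does not change the limit \cite{Kab}. The roots move on a macroscopic scale when the number of differentiations is $\lfloor tN\rfloor$ with $t\in(0,1)$, and one then asks for their limiting distribution $\mu_t$.

For rotationally invariant $\mu_0$, O'Rourke and Steinerberger \cite{OS} proposed that the radial density $\psi(\cdot,t)$ of $(1-t)\mu_t$ solves
\begin{equation}\label{PDEpsi}
\frac{\partial\psi}{\partial t}(x,t)=\frac{\partial}{\partial x}\left(\frac{\psi(x,t)}{\frac1x\int_0^x\psi(y,t)\,dy}\right).
\end{equation}
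Hoskins and Kabluchko \cite{HK} passed to the corresponding distribution function $\Psi_t$, for which the equation reads
\begin{equation}\label{PDEPsi}
\frac{\partial\Psi_t(x)}{\partial t}=\frac{x}{\Psi_t(x)}\,\frac{\partial\Psi_t(x)}{\partial x}-1,
\end{equation}
and gave its solution in terms of inverse functions:
\begin{equation}\label{inverse}
\frac{\Psi_t^{\langle-1\rangle}(\alpha)}{\alpha}=\frac{\Psi_0^{\langle-1\rangle}(\alpha+t)}{\alpha+t},\qquad 0<\alpha<1-t.
\end{equation}
This prediction holds for a class of polynomials with independent coefficients \cite{FY,HK,HHJK}. It was recently established for i.i.d.\ roots by O'Rourke \cite{OR} and, independently, by Jalowy \cite{Jal}.

The first result for a deterministic sampling is due to Galligo, Najnudel and Vu \cite[Theorem 4.1]{GNV}. Their $N=nm$ roots lie on $n$ circles and $m$ half-lines, and they follow the radii through each differentiation, assuming $m/(n\log n)\to\infty$. Najnudel and Vu \cite{NV} refined these estimates to cover $m/\log n\to\infty$. Under the latter condition, Hall and Perales \cite{HP} found a much shorter argument, which is the closest to ours. They show that differentiation keeps the roots on the half-lines, and then locate each root by means of a ratio of consecutive coefficients.

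In this article we avoid both of these steps. Since the polynomial is a function of $z^m$, it has at most $n+1$ nonzero coefficients, and the crudest bounds on them lose only a factor $2^n$. In the logarithmic potential this loss is shared among $nm$ roots, so it disappears as soon as $m\to\infty$.

In Section \ref{sec:classical}, we recall the classical inequality that we use. In Section \ref{sec:sampling}, we describe the sampling and define the predicted radii. In Section \ref{sec:main}, we state and prove the theorem of \cite{GNV}, including its assertions on \eqref{PDEpsi}--\eqref{inverse}, under the weaker assumption $m\to\infty$. Section \ref{sec:discussion} compares the proof with earlier ones, and Section \ref{sec:examples} gives examples showing its limits.

\section{Coefficients and moduli of roots in the complex plane}\label{sec:classical}

The following inequality goes back to Landau \cite{Lan} and Mahler \cite{Mah}. We include its proof.

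\begin{lemma}\label{classical}
If $Q(w)=\prod_{j=1}^n(w-w_j)=\sum_{j=0}^nc_jw^j$ with $w_1,\dots,w_n\in\CC$, then for all $y>0$,
$$\prod_{j=1}^n\max(y,|w_j|)\;\le\;\sum_{j=0}^n|c_j|\,y^j\;\le\;2^n\prod_{j=1}^n\max(y,|w_j|).$$
\end{lemma}

\begin{proof}
By Jensen's formula, the left-hand side is the geometric mean of $|Q|$ on the circle $|w|=y$, where $|Q|\le\sum_j|c_j|y^j$. By expanding the product defining $Q$, this sum is at most $\prod_j(y+|w_j|)$, which is at most the right-hand side.
\end{proof}

\section{The sampling and the predicted radii}\label{sec:sampling}

Given integers $n,m\ge1$ and radii $0\le r_1\le\dots\le r_n$, put $N=nm$ and
\begin{equation}\label{Pnm}
P_{n,m}(z)=\prod_{j=1}^n\bigl(z^m-r_j^m\bigr)=\sum_{j=0}^n(-1)^{n-j}a_j\,z^{mj}.
\end{equation}
Let $0\le k<N$. The operator $z^k(d/dz)^k/k!$ multiplies $z^d$ by $\binom dk$. Hence
\begin{equation}\label{derivative}
\frac{(N-k)!}{N!}\,z^kP_{n,m}^{(k)}(z)=\sum_{j=0}^n(-1)^{n-j}b_j\,z^{mj},\qquad b_j=a_j\binom{mj}{k}\Big/\binom Nk .
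\end{equation}
This is a monic polynomial of degree $n$ in $z^m$, so it equals $\prod_{j=1}^n(z^m-w_j)$ for some complex numbers $w_j$. Its roots are those of $P_{n,m}^{(k)}$ together with $k$ additional zeros. They form $n$ regular $m$-gons centered at the origin, of radii
$$s_j:=|w_j|^{1/m},\qquad 1\le j\le n.$$

Formula \eqref{inverse} suggests that $k$ differentiations multiply the modulus of the $d$-th smallest root by $(1-k/d)_+$, where $x_+=\max(x,0)$. We take the geometric mean of these factors over each circle and define the \emph{predicted radii}
\begin{equation}\label{rho}
\rho_j:=r_j\prod_{d=m(j-1)+1}^{mj}\Bigl(1-\frac kd\Bigr)_+^{1/m},\qquad 1\le j\le n.
\end{equation}
They satisfy $0\le\rho_1\le\dots\le\rho_n$. Moreover, the identity $\binom{d-1}{k}=(1-k/d)_+\binom dk$, valid for all $d\ge1$, gives by telescoping
\begin{equation}\label{telescope}
(\rho_{j+1}\cdots\rho_n)^m=(r_{j+1}\cdots r_n)^m\binom{mj}{k}\Big/\binom Nk,\qquad 0\le j\le n.
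\end{equation}

\section{Statement and proof of the main theorem}\label{sec:main}

For a finite measure $\nu$ on $\RR_+$, let $q_\nu(\alpha)=\inf\{y\ge0:\nu([0,y])\ge\alpha\}$ be its quantile function, with $\inf\emptyset=\infty$. We write $\nu\otimes\unif$ for the rotationally invariant measure on $\CC$ with radial part $\nu$.

\begin{theorem}\label{main}
Let $\nu_0$ be a probability measure on $\RR_+$. For $n\ge1$, let $0\le r_1^{(n)}\le\dots\le r_n^{(n)}$ be radii such that $\frac1n\sum_j\delta_{r_j^{(n)}}\to\nu_0$, and let $m_n$ be positive integers tending to infinity. For $t\in(0,1)$, let $\nu_t$ be the law of
$$\Bigl(1-\frac t{V_t}\Bigr)q_{\nu_0}(V_t),$$
where $V_t$ is uniform on $[t,1]$. For $t\in[0,1)$, put $\Psi_t(x)=(1-t)\nu_t([0,x])$.
\begin{enumerate}[\rm(i)]
\item For $t\in(0,1)$, the empirical measure of the roots of the $\lfloor nm_nt\rfloor$-th derivative of $P_{n,m_n}$, defined by \eqref{Pnm} with $r_j=r_j^{(n)}$, converges to $\mu_t=\nu_t\otimes\unif$.
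\item For $t\in(0,1)$ and $0\le\alpha\le1-t$,
$$q_{(1-t)\nu_t}(\alpha)=\frac{\alpha}{\alpha+t}\,q_{\nu_0}(\alpha+t).$$
\item If $\Psi_0$ is a continuous increasing bijection from $[0,A]$ onto $[0,1]$ for some $A>0$, then $\Psi_t$ is a continuous increasing bijection from $[0,A(1-t)]$ onto $[0,1-t]$, its inverse is $q_{(1-t)\nu_t}$, and \eqref{inverse} holds.
\item Assume that $\nu_0$ is carried by $[0,A]$ and has a density which is continuous and positive on $(0,A)$. Then $(t,x)\mapsto\Psi_t(x)$ is $C^1$ and satisfies \eqref{PDEPsi} on
$$D=\{(t,x):0\le t<1,\ 0<x<A(1-t)\}.$$
The function $\psi(x,t)=\partial_x\Psi_t(x)$ is positive on $D$, and $\psi(\cdot,t)$ is a density of $(1-t)\nu_t$, whose support is $[0,A(1-t)]$.
\item If in addition the density of $\nu_0$ is $C^1$ on $(0,A)$, then $\psi$ is $C^1$ and satisfies \eqref{PDEpsi} on $D$.
\end{enumerate}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 4.1]{GNV}, where $\nu_0$ has compact support and $m_n/(n\log n)\to\infty$. We have corrected two misprints of that statement: the domain and range of the distribution functions in {\rm(iii)} are interchanged there, and the interval $(0,A)$ in {\rm(v)} is printed as $(0,1)$.
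\end{remark}

\subsection{The main lemma}

We use the notation of Section \ref{sec:sampling}.

\begin{lemma}\label{key}
For all $n,m\ge1$, $0\le k<nm$ and $x>0$,
$$\Biggl|\frac1n\sum_{j=1}^n\log\max(x,s_j)-\frac1n\sum_{j=1}^n\log\max(x,\rho_j)\Biggr|\le\frac{\log2}{m}.$$
\end{lemma}

\begin{proof}
Expanding the product in \eqref{Pnm} writes $a_j$ as a sum of $\binom nj$ nonnegative terms, the largest being $(r_{j+1}\cdots r_n)^m$. By \eqref{derivative} and \eqref{telescope},
\begin{equation}\label{crude}
(\rho_{j+1}\cdots\rho_n)^m\le b_j\le\binom nj(\rho_{j+1}\cdots\rho_n)^m,\qquad 0\le j\le n.
\end{equation}
Since the $\rho_j$ are nondecreasing, the largest of the numbers $x^j\rho_{j+1}\cdots\rho_n$ is $\prod_{j=1}^n\max(x,\rho_j)$. Multiplying \eqref{crude} by $x^{mj}$ and summing over $j$ therefore gives
$$\prod_{j=1}^n\max(x,\rho_j)^m\;\le\;\sum_{j=0}^nb_j\,x^{mj}\;\le\;2^n\prod_{j=1}^n\max(x,\rho_j)^m.$$
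Lemma \ref{classical}, applied to $\prod_j(w-w_j)$ with $y=x^m$, gives the same two inequalities with $s_j$ in place of $\rho_j$. The two products are thus within a factor $2^n$ of each other. Take logarithms and divide by $nm$.
\end{proof}

\subsection{End of proof of Theorem \ref{main}}

We write $q=q_{\nu_0}$.

\medskip
\noindent\emph{Proof of} (i). Let $m=m_n$, $N=nm$ and $k=\lfloor Nt\rfloor$. Fix a compactly supported $C^2$ function $f$ on $\CC$, and let $h(s)=\frac1{2\pi}\int_0^{2\pi}f(se^{i\theta})\,d\theta$. The average of $f$ over a regular $m$-gon of radius $s$ centered at the origin is a Riemann sum for $h(s)$, with error at most $\frac{2\pi}{m}\sup|\partial_\theta f|$. Also, $h$ is $C^2$ with compact support, and an integration by parts gives
$$\int_0^\infty\log\max(x,s)\,\bigl(xh'(x)\bigr)'\,dx=-\int_s^\infty h'(x)\,dx=h(s),\qquad s\ge0.$$
By Lemma \ref{key}, the averages of $h(s_j)$ and of $h(\rho_j)$ then differ by at most $\frac{\log2}{m}\int_0^\infty|(xh'(x))'|\,dx$. Hence, with implied constants depending only on $f$,
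\begin{equation}\label{chain}
\frac kNf(0)+\frac1N\sum_{P_{n,m}^{(k)}(z)=0}f(z)=\frac1n\sum_{j=1}^nh(s_j)+\mathcal O\Bigl(\frac1m\Bigr)=\int_0^1h(\rho_{\lceil nu\rceil})\,du+\mathcal O\Bigl(\frac1m\Bigr).
\end{equation}

Now $r^{(n)}_{\lceil nu\rceil}$ is the quantile at $u$ of $\frac1n\sum_j\delta_{r_j^{(n)}}$. Weak convergence implies convergence of the quantiles at every continuity point $u\in(0,1)$ of the limiting quantile function \cite[Lemma 21.2]{vdV}, so $r^{(n)}_{\lceil nu\rceil}\to q(u)$ for almost every $u$. For $j=\lceil nu\rceil$, all the indices $d$ in \eqref{rho} satisfy $|d/N-u|\le1/n$. It follows that $\rho_{\lceil nu\rceil}\to(1-t/u)_+\,q(u)$ for almost every $u$. By dominated convergence, \eqref{chain} tends to
$$\int_0^1h\bigl((1-t/u)_+\,q(u)\bigr)\,du=tf(0)+(1-t)\int f\,d\mu_t.$$
Since $k/N\to t$, the average of $f$ over the $N-k$ roots of $P_{n,m}^{(k)}$ tends to $\int f\,d\mu_t$. As $\mu_t$ is a probability measure, this proves (i).

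\medskip
The other assertions concern the explicit measure $\nu_t$ only. We check them by the same calculus as in \cite{GNV}.

\medskip
\noindent\emph{Proof of} (ii) \emph{and} (iii). The measure $(1-t)\nu_t$ is the image of Lebesgue measure on $[0,1-t]$ under
$$q_t(\alpha):=\frac{\alpha}{\alpha+t}\,q(\alpha+t).$$
This function vanishes at $0$, and it is nondecreasing and left-continuous because $q$ is. Thus, for $y\ge0$, the set $\{q_t\le y\}$ is the closed interval $[0,\Psi_t(y)]$. In other words, $\Psi_t(y)\ge\alpha$ if and only if $y\ge q_t(\alpha)$, which is (ii). Under the assumption of (iii), $q$ is the inverse of $\Psi_0$. Then $q_t$ is continuous and strictly increasing, with $q_t(1-t)=A(1-t)$, so $\Psi_t$ is its inverse and (ii) becomes \eqref{inverse}.

\medskip
\noindent\emph{Proof of} (iv) \emph{and} (v). Here (iii) applies, and $q$ is $C^1$ on $(0,1)$ with $q'>0$. Put $g(v)=q(v)/v$. For $(t,x)\in D$, the number $\alpha=\Psi_t(x)$ is the unique solution in $(0,1-t)$ of
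\begin{equation}\label{implicit}
x=\alpha\,g(\alpha+t).
\end{equation}
The right-hand side is $C^1$ on the open set $\{(t,\alpha)\in\RR^2:0<\alpha+t<1\}$. At the solution, its derivative in $\alpha$ is
$$J=g(\alpha+t)+\alpha g'(\alpha+t)=\frac{t\,q(\alpha+t)}{(\alpha+t)^2}+\frac{\alpha\,q'(\alpha+t)}{\alpha+t}>0.$$
By the implicit function theorem, $\Psi_t(x)$ is $C^1$ on $D$, including at $t=0$. Differentiating \eqref{implicit} in $x$ and in $t$ gives
$$J\,\partial_x\Psi_t(x)=1,\qquad J\,\bigl(\partial_t\Psi_t(x)+1\bigr)=g(\alpha+t)=\frac{x}{\Psi_t(x)}.$$
Eliminating $J$ yields \eqref{PDEPsi}. Also $\psi=1/J>0$, and $\psi(\cdot,t)$ is a density because $\Psi_t$ is continuous on $[0,A(1-t)]$ and $C^1$ in its interior. This proves (iv). Under the assumption of (v), $g$ is $C^2$, so $\Psi_t(x)$ is $C^2$ on $D$ by the same argument. Differentiating \eqref{PDEPsi} in $x$ then gives \eqref{PDEpsi}. \qed

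\section{Discussion}\label{sec:discussion}

The proofs in \cite{GNV} and \cite{NV} rest on a monotonicity theorem for real roots, on upper and lower bounds for one differentiation, and on the propagation of these bounds through $\lfloor nmt\rfloor$ steps for auxiliary, well separated radii.

Hall and Perales \cite[Sections 2 and 3]{HP} replaced this by a study of the coefficients. We share with them formula \eqref{derivative}, including the convenient factor $z^k$, which also appears in \cite{HHJK}. We also share the use of quantiles for the limit, already present in \cite{GNV}. Their argument has two further components. One is an induction by interlacing, taken from \cite{GNV}, which shows that the $w_j$ are real and nonnegative. The other is a two-sided inequality between each root of a polynomial with positive roots and a ratio of consecutive coefficients. It is applied before and after differentiation, with a separate treatment of the roots at zero. Neither component is needed here. The $w_j$ may be any complex numbers in Lemma \ref{classical}, and the only estimate on coefficients is \eqref{crude}, which compares a sum with its largest term. No ratio of coefficients is formed, so vanishing radii are not a special case, and $k$ need not be a multiple of $m$.

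The method of \cite{HP} gives information which ours does not: it locates every radius, up to a factor $n^{\mathcal O(1/m)}$. That factor is the source of the condition $m/\log n\to\infty$. The same paper also treats the operators $z^a(d/dz)^b$, and it obtains $\mu_t$ as an iterated limit, with $n\to\infty$ first and $m\to\infty$ afterwards. To our knowledge, convergence along every sequence $m_n\to\infty$ had not been stated before.

The individual tools used above are old. Reading the moduli of roots from the symmetric functions of their high powers is the principle of Graeffe's method; see Ostrowski \cite{Ost}. Fujie and Ueda \cite{FU} used bounds of the type \eqref{crude} in finite free probability. Obtaining a root distribution from the exponential size of the coefficients, through the logarithmic potential, is the approach of Kabluchko and Zaporozhets \cite{KZ} for random coefficients; see also \cite{JKM} for real roots. What we add is Lemma \ref{key}, and the observation that it suffices for the whole theorem.

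\section{Examples and prospective}\label{sec:examples}

Nothing in this section is used in the proof of Theorem \ref{main}.

\subsection{The case of bounded $m$}
Suppose that the radii are positive and that $m_n=m$ along a subsequence. By \cite[Lemma 3.1]{GNV}, the roots of the derivatives then stay on $m$ fixed half-lines. If $\nu_0\neq\delta_0$, these half-lines do not carry $\mu_t$, and (i) fails. So the condition $m_n\to\infty$ is necessary.

\subsection{A single circle}
Take $r_1=\dots=r_n=1$ and $k=\ell m$ with $1\le\ell<n$. Exactly $\ell$ of the $s_j$ and $\ell$ of the $\rho_j$ vanish. The product of the nonzero $s_j^m$ is $b_\ell=\binom n\ell(\rho_{\ell+1}\cdots\rho_n)^m$. For small $x$, the difference in Lemma \ref{key} is therefore exactly $\frac1{nm}\log\binom n\ell$. Choosing $\ell=\lfloor n/2\rfloor$ and letting $n\to\infty$ shows that the constant $\log2$ is optimal.

\subsection{Rotated circles}
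One may rotate each of the $n$ initial polygons by its own angle, that is, replace $r_j^m$ in \eqref{Pnm} by any complex number of the same modulus. The upper bound in \eqref{crude} remains true for $|b_j|$, so the first average in Lemma \ref{key} still exceeds the second by at most $(\log2)/m$. The lower bound in \eqref{crude} is the only place where the alignment of the polygons is used. It can fail, together with (i), as the example $z^{nm}-1$ shows. For any choice of angles which preserves this lower bound up to a factor $e^{o(nm)}$, uniformly in $j$, the proof goes through with $o(1)$ in place of $\mathcal O(1/m)$.

\end{document}
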